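# Square-Gradient Scattering in Corrugated Waveguides of Arbitrary Wall Impedance and Slope

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the attenuation lengths of the modes of a planar waveguide with small-scale random roughness. The slopes need not be small, and the wall impedance may take any value from the hard to the soft limit. The result is one formula in terms of variances of static quantities. It is proved with an error bound, with backscattering and evanescent modes included. Square-gradient scattering turns out to dominate in a wide window of impedances, where it is governed by the fluctuations of the arc length of the wall. It disappears at both ends of the window, including the soft wall for which it was first proposed.

## I. INTRODUCTION

Wall roughness limits coherent transport in acoustic ducts, microwave guides and quantum wires. Its basic measure is the attenuation length $L_n$, defined by the decay $\exp(-x/2L_n)$ of the average amplitude of mode $n$. For a wall $z=d+\sigma\xi(x)$, the classical theory [1] expresses $1/L_n$ through the height spectrum $\sigma^2W(k_x)$, the Fourier transform of $\sigma^2\mathcal W(x)=\sigma^2\langle\xi(x)\xi(0)\rangle$.

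Izrailev, Makarov and Rendón [2] proposed an additional mechanism, square-gradient scattering (SGS). For a soft (Dirichlet) wall they obtained a contribution proportional to $\sigma^4T(k_x)$, where $T$ is the Fourier transform of $\mathcal W''^2$. Since $T(0)\sim R_c^{-3}$, this term would prevail at small correlation length $R_c$. The theory was extended to two rough walls and to few-mode transport [3], and was used to interpret reflection resonances [4]. It retains selected terms of a perturbation series, without a bound on the others.

Diffusion-limit analyses of rough waveguides [5,6] assume small slopes and soft or hard walls. Steep roughness has been treated for soft walls by an operator method [7], and for water waves by asymptotics combined with conformal mapping [8]. For impedance walls, homogenization theory shows that rapid corrugations multiply the impedance by the mean arc length [9,10], but it does not give the attenuation. Boundary-layer fluctuations have been studied for viscous flow [11], and localization near the spectral edge for a flat wall with random impedance [12].

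In this paper we obtain $L_n$ for $R_c\ll d,\,k^{-1}$, at arbitrary slope, for the condition $\partial_\nu u+\beta u=0$ with any $0\le\beta\le\infty$. The general result is Eq. (5.2). In the window $R_c/d\ll\beta d\ll d/R_c$ it reduces to

$$
\frac1{L_n}\simeq\frac{\beta^2S}{2}\,\frac{\phi_n^2(d)}{k_n}\sum_{m=1}^N\frac{\phi_m^2(d)}{k_m},\tag{1.1}
$$

where $\phi_m$ and $k_m$ are the modes and their wave numbers, and $S$ is the variance of the arc length per unit distance. For gentle Gaussian slopes $S\simeq\sigma^4T(0)/2$. The mechanism proposed in Ref. [2] is therefore real, and Eq. (1.1) sums it to all orders in the slope. It requires a finite impedance, however, and we show that the term of Ref. [2] is absent for the soft wall. To our knowledge, Eqs. (1.1) and (5.2) are new.

Several tools are borrowed: resampling of single cells from stochastic homogenization [13], planar duality [14], reduction of an elliptic problem in a strip to an ordinary differential equation [15], invariant embedding [16], and stochastic averaging [17].

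Section II defines the model. In Sec. III we construct an exact scattering potential and find its fluctuations. Section IV gives the average transmission matrix. The resulting attenuation length is analyzed in Sec. V, and Sec. VI concludes.

## II. PROBLEM FORMULATION

The field obeys $(\nabla^2+k^2)u=0$ in the region $0<z<d+\zeta(x)$, $\zeta=\sigma\xi$, with

$$
u=0\quad\text{at }z=0,\qquad \partial_\nu u+\beta u=0\quad\text{at }z=d+\zeta(x).\tag{2.1}
$$

Here $\partial_\nu$ is the outward normal derivative, and $\beta=\infty$ means $u=0$. A limp acoustic wall, for example, has $\beta$ equal to the fluid density divided by the wall mass per unit area.

In all estimates we set $d=1$. The small parameter is $\varepsilon=R_c/d$. We write $\zeta(x)=\varepsilon h(x/\varepsilon)$ and make two assumptions.

**(i)** The process $h$ is stationary, and $|h|,|h'|\le s$ with $1\le s\le\ln(1/\varepsilon)$.

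**(ii)** There are independent, identically distributed variables $\omega_j$ such that $h$ on each cell $[j,j+1]$ is the same function of the $\omega_i$ with $|i-j|\le i_0$.

The law of $h$ may depend on $\varepsilon$. This allows Gaussian profiles of any fixed slope, obtained by convolving white noise with a smooth, compactly supported kernel. One multiplies such a profile by a smooth local cutoff that switches it off where $|h|+|h'|$ exceeds a small multiple of $\ln(1/\varepsilon)$. On any length polynomial in $1/\varepsilon$, the cutoff acts with probability smaller than every power of $\varepsilon$. We call quantities of this size *negligible*.

The notations $A\lesssim B$ and $A=O(B)$ mean $|A|\le C\ln^C(1/\varepsilon)\,B$. Thus powers of $s$ are absorbed. Constants depend only on $k$, $i_0$ and the number $\mu$ below, and never on $\beta$. The letters $\gamma$ and $\kappa$ denote small positive constants that may decrease from line to line; $\kappa$ is absolute.

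### A. Unperturbed modes

Put $J=\sqrt{1+\zeta'^2}$ and $b=\beta\langle J\rangle$. The reference guide is flat and has impedance $b$. Its normalized modes $\phi_n\propto\sin q_nz$ satisfy

$$
q_n\cot q_nd=-b,\qquad k_n=\sqrt{k^2-q_n^2},\qquad \phi_n^2(d)=\frac{2q_n^2}{d(q_n^2+b^2)+b}.\tag{2.2}
$$

Let $N$ modes propagate. We stay away from thresholds and from one type of resonance: for some $\mu>0$,

$$
|k_n|\ge\mu\quad(n\ge1),\qquad |k_{n_1}+k_{n_2}+k_{n_3}-k_{n_4}|\ge\mu\quad(n_i\le N).\tag{2.3}
$$

For given $b$, these expressions vanish only at isolated values of $k$.

The *sample* is the rough section $0\le x\le L$, joined by straight segments of width $\varepsilon$ to two reference guides. Its flux-normalized transmission matrix is $\mathsf t$.

### B. Static quantities

Let $\Psi_\beta$ be the bounded harmonic function in the infinite rough guide that equals 1 at $z=0$ and obeys the wall condition. For a stretch of length $\ell$, define the static conductance, the area and the arc length,

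$$
G_\beta=-\int_0^\ell\partial_z\Psi_\beta(x,0)\,dx,\qquad \mathcal A=\int_0^\ell\zeta\,dx,\qquad \mathcal L=\int_0^\ell J\,dx .\tag{2.4}
$$

Their variances per unit length are $\mathrm V[F]=\lim_{\ell\to\infty}\mathrm{Var}(F)/\ell$. The limits are shown to exist in Sec. III D. In particular, $\mathrm V[\mathcal A]=\sigma^2W(0)$ and $\mathrm V[\mathcal L]=S$.

In the reference guide the static solution is $\Psi^0=1-b\psi z$, with $\psi=(1+bd)^{-1}$. The ratio $\phi_n/\Psi^0$ at the wall equals

$$
\Phi_n=\phi_n(d)-d\,\phi_n'(d),\tag{2.5}
$$

which remains finite at $\beta=\infty$.

We shall use the scales

$$
p=\min(1,\varepsilon+\beta^{-1}),\qquad \iota=p^2\left[\min(\beta\varepsilon,1)+\varepsilon^2\right],\qquad \lambda^2=\frac{\iota^2}{\varepsilon}.\tag{2.6}
$$

Up to constant factors, $\lambda^2$ equals $\varepsilon^3+\varepsilon\beta^2/(1+\beta^2)^2$.

### C. Coordinate transformation

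We flatten the wall inside a thin layer only, by

$$
z_{\rm old}=z+\theta(z)\zeta(x),\qquad \theta=\max\left[0,\,1-\frac{d-z}{2s\varepsilon}\right].
$$

The problem is then described by the form

$$
\mathcal E(u,v)=\iint\left(A\nabla u\cdot\nabla v-k^2\rho\,uv\right)+\beta\int_{z=d}J\,uv\,dx,\tag{2.7}
$$

$$
\rho=1+\theta'\zeta,\qquad A=\begin{pmatrix}\rho&-\theta\zeta'\\-\theta\zeta'&(1+\theta^2\zeta'^2)/\rho\end{pmatrix}.
$$

For $\beta=\infty$ the wall term is dropped and $u,v$ vanish on the wall. Note that $\det A=1$, that $A,A^{-1}\lesssim1$, and that $A=1$, $\rho=1$ outside the layer. Norms in the two coordinate systems are equivalent in the sense of $\lesssim$. A superscript $0$ marks the reference guide.

## III. SCATTERING POTENTIAL

At finite slope $A-1$ is not small, so we do not expand in it. Instead we eliminate the neighborhood of the wall exactly.

### A. Exact reduction

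Put $d_*=\min(d/2,1/k)$ and $z_*=d-d_*$. By the Poincaré inequality on vertical lines, $\mathcal E$ is coercive on functions in the region $z>z_*$ that vanish at $z_*$. This holds for every wall and every $\beta$. Hence the values $v(x)=u(x,z_*)$ determine the solution above $z_*$, and $\partial_zu=-\Lambda v$ at $z_*$ with a real symmetric operator $\Lambda$.

Replacing the solution above $z_*$ by the flat one with the same $v$ gives an equivalent problem in the reference guide,

$$
\left[\nabla^2+k^2-\delta(z-z_*)\,Q\right]u=0,\qquad Q=\Lambda-\Lambda^0 .\tag{3.1}
$$

Let $P_a$ be the solution above $z_*$ with $v=\delta(x-a)$. The Fourier transform of $P_a^0$ is elementary and analytic near the real axis. Therefore, for $d-z\le3d_*/4$, the function $P_a^0$ and its derivatives are $O(e^{-\gamma|x-a|})$ uniformly in $b$.

For two walls, the second marked by a check, Green's formula gives

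$$
Q(a_1,a_2)-\check Q(a_1,a_2)=(\mathcal E-\check{\mathcal E})(P_{a_1},\check P_{a_2}).\tag{3.2}
$$

Choosing the reference wall as the second one gives $Q$ itself.

Take a smooth partition of unity $\chi_i$ of unit spacing and define

$$
\tau^2(a)=\varepsilon+\sum_ie^{-\gamma|i-a|}\,\big\|\chi_i(J-\langle J\rangle)\big\|^2_{H^{-1/2}} .
$$

By (i) and (ii), the mean square of the Fourier transform of $\chi_i(J-\langle J\rangle)$ is $O(\varepsilon)$ at every wave number, and its integral is $O(1)$. Consequently

$$
\tau\lesssim1,\qquad\langle\tau^2\rangle\lesssim\varepsilon .\tag{3.3}
$$

The difference $P_a-P_a^0$ is driven by the functional $(\mathcal E-\mathcal E^0)(P_a^0,\cdot)$. Its volume part lives in a layer of thickness $2s\varepsilon$ and has size $O(\sqrt\varepsilon)$. Its wall part contains $J-\langle J\rangle$ multiplied by $\beta P_a^0=-\partial_zP_a^0/\langle J\rangle$. This factor is smooth uniformly in $\beta$, so the trace theorem bounds the wall part by the $H^{-1/2}$ norms in $\tau$.

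We test the equation with $e^{2\gamma|x-a|}(P_a-P_a^0)$. Coercivity survives for small $\gamma$. The static problem is treated in the same way with a decaying weight. The results are

$$
\big\|e^{\gamma|x-a|}(P_a-P_a^0)\big\|\lesssim\tau(a),\qquad
\big\|e^{-\gamma|x-a|}(\Psi_\beta-\Psi^0)\big\|\lesssim b\psi\,\tau(a),\tag{3.4}
$$

where $\|w\|^2=\iint(|\nabla w|^2+w^2)+\beta\int_{\rm wall}w^2$. For $\beta=\infty$ there is no wall part, and $\tau$ may be replaced by $\sqrt\varepsilon$.

Equation (3.2) now yields

$$
Q(a_1,a_2)\lesssim\tau(a_2)\,e^{-\gamma|a_1-a_2|}.\tag{3.5}
$$

The first derivatives of $Q$ obey the same bound. Moreover, $Q$ is *local*: changing the wall beyond a distance $R$ from $a_1$ changes $Q(a_1,a_2)$ by $O(e^{-\gamma(R+|a_1-a_2|)})$. These bounds also hold for the sample, with $J-\langle J\rangle$ set to zero in the leads.

### B. Estimates near the wall

Fix $x_j=j\varepsilon$. In the original coordinates, let $D_r$ be the part of the guide with $|x-x_j|<r$ and $d-z<r$. Put $r_0=Cs^2\varepsilon$ with $C$ large, and $y=d+s\varepsilon-z\ge0$.

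Suppose that $|w|\le M_0$ and $|\nabla^2w|\le M_2$ in $D_r$, and that $|\partial_\nu w|\le M_1$ on the wall. We use the standard local boundedness and Caccioppoli inequalities [18],

$$
\sup_{D_{r/2}}|w|\lesssim\frac{\|w\|_{L^2(D_r)}}{r}+M_1r+M_2r^2,\qquad
\|\nabla w\|_{L^2(D_{r/2})}\lesssim M_0+M_1r+M_2r^2 .\tag{3.6}
$$

They apply after flattening and even reflection, with constants polynomial in $s$. If $w$ obeys the wall condition (2.1), the wall term has a favorable sign. Then $M_1$ can be omitted, and the second inequality also bounds $(\beta\int_{\rm wall}w^2)^{1/2}$.

For $4r_0\le r\le d_*/2$ we need two further estimates.

**(a)** If $w$ obeys the wall condition, then in $D_{r/2}$

$$
w\lesssim(M_0+M_2r^2)\,\frac{y+\beta^{-1}}{r}.\tag{3.7}
$$

To prove this, put $M=M_0+M_2r^2$ and take $|x_1-x_j|\le r/2$. In the box $|x-x_1|<r/2$, $d-z<r$, consider

$$
B=M\left[\frac{4(x-x_1)^2-5y^2}{r^2}+\frac{20(y+2/\beta)}{r}\right].
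$$

One has $\nabla^2B=-2M/r^2$, and $B\ge M$ on the three inner sides. On the wall $|\nabla B|\le24M/r\le\beta B$, so $\partial_\nu B+\beta B\ge0$ whatever the slope. The maximum principle gives $|w|\le B$. Setting $x=x_1$ proves Eq. (3.7).

**(b)** Without assuming the wall condition,

$$
\|\nabla w\|_{L^2(D_{r_0/2})}\lesssim\varepsilon\left(M_0/r+M_1+M_2r\right).\tag{3.8}
$$

Let $I(\varrho)$ be the $L^2$ norm of $\nabla w$ in the part of the guide within distance $\varrho$ of $(x_j,d)$. For $\varrho\ge r_0$ this region is bounded by the wall and by a single arc, of length at most $\pi(\varrho+Cs\varepsilon)$.

Subtract from $w$ its mean on the arc and apply Green's formula. By Wirtinger's inequality, the arc term is at most the arc length divided by $2\pi$, times $(I^2)'$. The wall and volume terms are bounded by the trace and Poincaré inequalities. Thus

$$
I^2\le(\varrho+Cs\varepsilon)\,II'+O(M_1\varrho+M_2\varrho^2)\,I .
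$$

It follows that $[I/(\varrho+Cs\varepsilon)]'\ge-O(M_1/\varrho+M_2)$. Integrating from $r_0$ to $r/2$, and bounding $I(r/2)$ by Eq. (3.6), we obtain Eq. (3.8).

### C. Influence of one cell

From now on the check denotes the wall in which $\omega_j$ is replaced by an independent copy, and $\Delta_jF=F-\check F$. The two forms differ only inside $D_{r_0/2}$. Let $\|\cdot\|_j$ be the norm of Eq. (3.4) restricted to this box. Then

$$
(\mathcal E-\check{\mathcal E})(w,\check w)\lesssim\|w\|_j\|\check w\|_j .
$$

By Green's formula, the change of the total static current is

$$
\Delta_jG_\beta=\iint(A-\check A)\nabla\Psi_\beta\cdot\nabla\check\Psi_\beta+\beta\int(J-\check J)\Psi_\beta\check\Psi_\beta\,dx .\tag{3.9}
$$

Our aim is to express $\Delta_jQ$ through such static quantities. Define

$$
c(a)=(P_a^0-d\,\partial_zP_a^0)(x_j,d),\qquad c_1(a)=\partial_xP_a^0(x_j,d).
$$

Below, $u$ stands for $P_a$, and we suppress the factor $e^{-\gamma|a-x_j|}$ that accompanies all its bounds. Then $c\lesssim1$ and $c_1\lesssim p$. Equation (3.4) and local boundedness give $u\lesssim1$ in $D_{d_*/2}$. Write $p(y)=\min(1,y+\varepsilon+\beta^{-1})$.

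**Step 1: a bound for every realization.** Equation (3.7) gives $u\lesssim p(y)$.

If $\beta^{-1}\le4r_0$, the Caccioppoli inequality gives $\|u\|_j\lesssim p\lesssim\sqrt\iota$.

Otherwise apply Eq. (3.8) with $r=\min(d_*/4,\beta^{-1})$, $M_0,M_2\lesssim p$ and $M_1\lesssim\beta p$. It gives

$$
\|\nabla u\|_{L^2(D_{r_0/2})}\lesssim\varepsilon p(1+\beta).\tag{3.10}
$$

The wall part of $\|u\|_j^2$ is $O(\beta\varepsilon p^2)$, so again $\|u\|_j\lesssim\sqrt\iota$. The same reasoning applies to $\Psi_\beta$. Hence

$$
\Delta_jQ\lesssim\iota,\qquad\Delta_jG_\beta\lesssim\iota,\qquad\Delta_jG_\infty\lesssim\varepsilon^2,\qquad\Delta_j\mathcal A\lesssim\varepsilon^2 .\tag{3.11}
$$

**Step 2: conductance and arc length.** Let $\beta^{-1}>4r_0$. We claim that

$$
\big\langle(\Delta_jG_\beta-\beta\psi^2\Delta_j\mathcal L)^2\big\rangle^{1/2}\lesssim\sqrt{\beta\varepsilon}\;\iota .\tag{3.12}
$$

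The norm of $\nabla\Psi_\beta$ in $D_{r_0/2}$ is $O(\varepsilon\beta p)$. For $\beta\ge1$ this is Eq. (3.10). For $\beta<1$, comparison with $\beta z\max J$ shows that $1-\Psi_\beta\lesssim\beta$, and Eq. (3.8) applies to $1-\Psi_\beta$. The volume term in Eq. (3.9) is therefore $O(\beta\varepsilon\iota)$.

On the wall, Eqs. (3.3), (3.4) and stationarity give $\beta\langle(\Psi_\beta-\psi)^2\rangle\lesssim\beta^2p^2\varepsilon$. Also $\Psi_\beta,\psi\lesssim p$ there. Inserting these bounds in the wall term proves Eq. (3.12).

In the next two steps we put $r=\varepsilon^{1/9}$. We assume that $\tau\le r^3$ at $a_1$, $a_2$ and $x_j$ for both walls. By Eq. (3.3), this fails with probability $O(\varepsilon^{1/3})$.

**Step 3: the case $\beta\ge\sqrt\varepsilon$.** Put $w=u-c\Psi_\beta$. The flat solutions $u^0$ and $c\Psi^0$ have the same value and normal derivative at $(x_j,d)$, and they obey the same wall condition. Taylor's formula gives $u^0-c\Psi^0\lesssim rp(r)$ in $D_r$.

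Equations (3.4) and (3.6) then give $w\lesssim r^2+rp(r)\lesssim rp(r)$ in $D_{r/2}$. Combining this with Eq. (3.7), we find

$$
w\lesssim r\,p(y)\quad\text{in }D_{r/4}.
$$

If $\beta^{-1}\le4r_0$, the Caccioppoli inequality gives $\|w\|_j\lesssim r\sqrt\iota$.

Otherwise use Eq. (3.8) at the radius $\min(r/4,\beta^{-1})$, with $M_0\lesssim rp$, $M_1\lesssim\beta rp$ and $M_2\lesssim p$. The gradient norm is $O(\varepsilon p(1+\beta r))$. Its ratio to $\sqrt\iota$ is $O(\sqrt{\varepsilon/\beta}+r)=O(r)$. The remaining parts of $\|w\|_j$ are bounded by using $w\lesssim rp$. Again $\|w\|_j\lesssim r\sqrt\iota$.

We may therefore replace $u$ by $c\Psi_\beta$ in Eq. (3.2). The term with $k^2$ is $O(\varepsilon^2p^2)=O(\sqrt\varepsilon\,\iota)$, so that

$$
\Delta_jQ=c(a_1)c(a_2)\,\Delta_jG_\beta+O(r\iota).\tag{3.13}
$$

**Step 4: the case $\beta<\sqrt\varepsilon$.** Now the tangential gradient also matters. Let $\Xi$ be the harmonic conjugate of $\Psi_\infty$, with the sign chosen so that $\Xi=x+\text{const}$ for a flat wall. It satisfies $\partial_\nu\Xi=0$ on the rough wall. Fix the constant so that $\Xi-(x-x_j)$ has zero mean in $D_r$. By Eq. (3.4) and the Poincaré inequality, this difference has $L^2(D_r)$ norm $O(\sqrt\varepsilon)$.

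Put $w=u-c\psi-c_1\Xi$. Its flat counterpart is $O(r^2+br)=O(r^2)$, and $\partial_\nu w\lesssim\beta$. Equation (3.6) gives $w\lesssim r^2$ and $\Xi\lesssim r$ in $D_{r/2}$. By Eq. (3.8), in $D_{r_0/2}$,

$$
u=c\psi+O(r),\qquad\|\nabla u-c_1\nabla\Xi\|_{L^2}\lesssim\varepsilon r,\qquad\|\nabla\Xi\|_{L^2}\lesssim\varepsilon .
$$

The last bound is Step 1 for $\Psi_\infty$. Since $\iint(\rho-\check\rho)=\Delta_j\mathcal A$, Eq. (3.2) becomes

$$
\Delta_jQ=c(a_1)c(a_2)\psi^2\Delta_j(\beta\mathcal L-k^2\mathcal A)+c_1(a_1)c_1(a_2)\iint(A-\check A)\nabla\Xi\cdot\nabla\check\Xi+O(r\iota).\tag{3.14}
$$

In flattened coordinates $\nabla\Xi=\mathsf RA\nabla\Psi_\infty$, where $\mathsf R$ is a rotation by a right angle. Because $\det A=1$, we also have $A\nabla\Xi=\mathsf R\nabla\Psi_\infty$. Therefore

$$
(A-\check A)\nabla\Xi\cdot\nabla\check\Xi=-(A-\check A)\nabla\Psi_\infty\cdot\nabla\check\Psi_\infty ,
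$$

and the integral in Eq. (3.14) equals $-\Delta_jG_\infty$.

**Step 5: all impedances.** Equations (3.12)–(3.14) combine into

$$
\Delta_jQ=c(a_1)c(a_2)\,\Delta_j(G_\beta-k^2\psi^2\mathcal A)-c_1(a_1)c_1(a_2)\,\Delta_jG_\infty+R_j,\tag{3.15}
$$

$$
\langle R_j^2\rangle^{1/2}\lesssim\varepsilon^\kappa\iota\,e^{-\gamma(|a_1-x_j|+|a_2-x_j|)} .
$$

For $\beta\ge\sqrt\varepsilon$, the two terms added to Eq. (3.13) are $O(\varepsilon^2p^2)$ and fit in the error. On the event excluded in Steps 3 and 4 we have used Eq. (3.11).

### D. Fluctuations of the potential

Let $\langle\cdot\rangle_j$ be the average conditional on the $\omega_i$ with $i\le j$. Then

$$
\widetilde Q\equiv Q-\langle Q\rangle=\sum_j\langle\Delta_jQ\rangle_j
$$

is a sum of martingale differences, which are orthogonal.

The quantities $g_j=\langle\Delta_j(G_\beta-k^2\psi^2\mathcal A)\rangle_j$ and $g_j^\infty=\langle\Delta_jG_\infty\rangle_j$ are martingale differences too, since $\Delta_j$ is odd under exchange of the two copies of $\omega_j$. The weighted energy estimate shows that $\Psi_\beta-\check\Psi_\beta$ decays exponentially away from $x_j$. The same decomposition, applied to Eq. (2.4), therefore gives

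$$
\mathrm V[G_\beta-k^2\psi^2\mathcal A]=\langle g_0^2\rangle/\varepsilon\lesssim\lambda^2,\qquad \mathrm V[G_\infty]=\langle(g_0^\infty)^2\rangle/\varepsilon\lesssim\varepsilon^3 .\tag{3.16}
$$

We need two consequences of this decomposition. The first is a bound. By Azuma's inequality [19], a sum of martingale differences bounded by $B_j$ exceeds $B$ in modulus with probability at most $2\exp(-B^2/2\sum B_j^2)$. With Eq. (3.11), this gives

$$
\widetilde Q(a_1,a_2)\lesssim\lambda\,e^{-\gamma|a_1-a_2|}\quad\text{for all }|a_1|\le\varepsilon^{-5}\text{ and all }a_2,\tag{3.17}
$$

outside an event of negligible probability. Indeed, put $\ell_0=\ln^2(1/\varepsilon)$. For $|a_1-a_2|\le\ell_0$, apply the inequality on a grid of mesh $\varepsilon^2$ and use the bound on the derivatives of $Q$. For larger separations use Eq. (3.5).

The second consequence is the strength of scattering between modes. Label the waves by $\alpha=\pm1,\dots,\pm N$, with $k_{-n}=-k_n$ and $\phi_{-n}=\phi_n$. Put $f_\alpha=\phi_\alpha(z_*)/\sqrt{2|k_\alpha|}$ and

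$$
\Gamma_{n\alpha}=\lim_{\ell\to\infty}\frac1\ell\left\langle\left|f_nf_\alpha\int_0^\ell\! da_1\!\int\! da_2\;e^{-ik_na_1+ik_\alpha a_2}\,\widetilde Q(a_1,a_2)\right|^2\right\rangle .\tag{3.18}
$$

Each mode is itself a flat solution above $z_*$. Hence integrating $c(a)$ and $c_1(a)$ against $\phi_\alpha(z_*)e^{ik_\alpha a}$ gives $\Phi_\alpha e^{ik_\alpha x_j}$ and $ik_\alpha\phi_\alpha(d)e^{ik_\alpha x_j}$, respectively. Equation (3.15) and orthogonality yield

$$
\Gamma_{n\alpha}=\frac{\big\langle[\Phi_n\Phi_\alpha\,g_0-k_nk_\alpha\phi_n(d)\phi_\alpha(d)\,g_0^\infty]^2\big\rangle}{4\varepsilon\,k_n|k_\alpha|}+O(\varepsilon^\kappa\lambda^2).\tag{3.19}
$$

## IV. AVERAGE TRANSMISSION MATRIX

It remains to show that the $\Gamma_{n\alpha}$ determine the decay over distances of order $\lambda^{-2}$, where multiple scattering is essential. The mean potential can be much larger than its fluctuations, so it will be treated exactly.

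### A. Transfer equation

Suppose first that $|Q(a_1,a_2)|e^{\gamma|a_1-a_2|}$ is uniformly small. On the line $z=z_*$, the evanescent part of the reference Green's function is

$$
\mathcal G_e(x)=\sum_{n>N}\frac{\phi_n^2(z_*)}{2|k_n|}\,e^{-|k_n||x|}.
$$

It is integrable with an exponential weight. Eliminating it from Eq. (3.1) replaces $Q$ by $Q_e=Q(1+\mathcal G_eQ)^{-1}$, which is again real, symmetric, small and exponentially decaying. The amplitudes $Y_\alpha$ of the propagating waves then obey

$$
Y'=iKY-i\eta f\,(Q_ev)(x),\qquad v=f^TY,\tag{4.1}
$$

where $K=\mathrm{diag}(k_\alpha)$ and $\eta=\mathrm{diag}(\mathrm{sgn}\,\alpha)$.

The integral form of Eq. (4.1), with $Y(x_0)$ prescribed, is a contraction in the norm $\sup e^{-\gamma|x-x_0|/2}|Y|$. This class of functions does not depend on $x_0$ and contains all bounded solutions. The solutions in it form a space of dimension $2N$ and are determined by their value at any one point. Thus Eq. (4.1) is equivalent to an ordinary differential equation, $Y'=[iK+\mathsf M(x)]Y$.

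Differentiation shows that the current

$$
Y^\dagger\eta Y-2\,\mathrm{Im}\iint_{a_1<x<a_2}\overline{v(a_1)}\,Q_e(a_1,a_2)\,v(a_2)\equiv Y^\dagger\mathsf F(x)Y
$$

is conserved. The Hermitian matrix $\mathsf F$ is close to $\eta$, and conservation expresses $\mathsf F'$ through $\mathsf F$ and $\mathsf M$. For $Z=(\eta\mathsf F)^{1/2}Y$ the current is $Z^\dagger\eta Z$. Hence

$$
Z'=[iK+X(x)]Z,\qquad(\eta X)^\dagger=-\eta X .\tag{4.2}
$$

By construction, $X(x)$ is a convergent power series in $Q$ with no constant term, built from exponentially decaying kernels. It commutes with translations and inherits the locality of $Q$. Its linear term satisfies

$$
\big[e^{-iKx}X^{(1)}e^{iKx}\big]_{n\alpha}=-if_nf_\alpha\int e^{-ik_nx+ik_\alpha a}\,Q(x,a)\,da+\frac{d}{dx}(\cdots),\tag{4.3}
$$

where the dots denote the bounded linear term of $e^{-iKx}(\eta\mathsf F)^{1/2}e^{iKx}$.

### B. Reduction to a stationary equation

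Clip $\widetilde Q$ pointwise at the level of Eq. (3.17) and add $\langle Q\rangle$ back. The resulting kernel is stationary and local. It is $O(\sqrt\varepsilon)$ for every realization, by Eqs. (3.3) and (3.5). From now on $X$ is built from this kernel. Then

$$
\langle X\rangle\lesssim\sqrt\varepsilon,\qquad X-\langle X\rangle\lesssim\lambda,\qquad X-\langle X\rangle=X^{(1)}[\widetilde Q]+O(\sqrt\varepsilon\,\lambda),\tag{4.4}
$$

the last relation holding in mean square.

We shall use the following observation twice. Suppose that $X$ is changed by $O(\epsilon_1e^{-\gamma\,\mathrm{dist}})$, where $\epsilon_1$ is small, dist is the distance to an end of the interval, and the symmetry in Eq. (4.2) is kept. The transfer matrix grows at the rate $O(\sqrt\varepsilon)\ll\gamma$. The change therefore multiplies it, at that end, by a current-conserving matrix $1+O(\epsilon_1)$. Such a matrix is a weak scatterer. Since reflection matrices have norm at most one, the scattering matrix changes by $O(\epsilon_1)$, whatever the length of the interval.

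Now consider the actual sample, with $L\le\varepsilon^{-4}$. With probability $1-O(\varepsilon^\kappa)$, Eq. (3.17) holds and $\tau\le\varepsilon^{1/3}$ within distance $\ell_0$ of both ends. On this event the kernel of the sample is uniformly small, so Sec. IV A applies to it. By locality, its generator differs from $X\mathbf 1_{[0,L]}$ by

$$
O\big(\min(\varepsilon^{1/3},e^{-\gamma\,\mathrm{dist}})\big)=O\big(\varepsilon^{1/6}e^{-\gamma\,\mathrm{dist}/2}\big).
$$

As $\|\mathsf t\|\le1$, we can compute $\langle\mathsf t\rangle$ from the stationary equation on $[0,L]$, with error $O(\varepsilon^\kappa)$.

The constant matrix $iK+\langle X\rangle$ conserves the current, and the eigenvalues of $K$ are separated. A current-conserving transformation $1+O(\sqrt\varepsilon)$ therefore brings it to the diagonal form $i\widetilde K$, with real $\widetilde k_\alpha=k_\alpha+O(\sqrt\varepsilon)$. In this basis put

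$$
\widehat X=e^{-i\widetilde Kx}(X-\langle X\rangle)\,e^{i\widetilde Kx}.
$$

The removed factors change $\mathsf t$ only by deterministic phases and by $O(\sqrt\varepsilon)$.

The covariances of $\widehat X$ are $O(\lambda^2)$, and their tails beyond the distance $\ell_0$ are negligible. The total derivative in Eq. (4.3) does not affect a variance per unit length. Thus Eqs. (4.3) and (4.4) give

$$
\int\big\langle\widehat X_{n\alpha}(x)\,\overline{\widehat X_{n\alpha}(0)}\big\rangle\,dx=\Gamma_{n\alpha}+O(\varepsilon^\kappa\lambda^2).\tag{4.5}
$$

### C. Averaging

Split $\widehat X$ into blocks according to the direction of propagation. Let $\mathsf t(x)$ be the transmission matrix of $[0,x]$, and $\mathsf r(x)$ its reflection matrix from the right. Differentiating $Z_+(x)=\mathsf tZ_+(0)+\mathsf rZ_-(x)$ gives

$$
\mathsf t'=(\widehat X_{++}-\mathsf r\widehat X_{-+})\,\mathsf t,\qquad
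\mathsf r'=\widehat X_{+-}+\widehat X_{++}\mathsf r-\mathsf r\widehat X_{--}-\mathsf r\widehat X_{-+}\mathsf r .\tag{4.6}
$$

Both matrices have norm at most one, so their derivatives are $O(\lambda)$. By locality and the observation in Sec. IV B, they depend only negligibly on cells to the right of $x+\ell_0$.

In the equation for $\mathsf t'(x)$, write $\mathsf t(x)$ and $\mathsf r(x)$ as their values at $x-2\ell_0$ plus the integrals of Eq. (4.6). The first contribution has negligible average, because $\langle\widehat X\rangle=0$ and distinct cells are independent.

The second contribution is quadratic in $\widehat X$. In it we move the argument of $\mathsf t$ and $\mathsf r$ to $x-4\ell_0$, factorize the average, and move the argument back to $x$. Each move costs $O(\lambda^3)$. The terms that result are of two kinds.

The terms containing $\mathsf r$ involve $\widehat X_{-+}$ multiplied by $\widehat X_{++}$, $\widehat X_{--}$ or $\widehat X_{-+}$. Up to $O(\sqrt\varepsilon)$, they oscillate with wave numbers $k_{n_1}+k_{n_2}+k_{n_3}\pm k_{n_4}$. These are bounded away from zero by Eq. (2.3).

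The terms without $\mathsf r$ multiply $\langle\mathsf t\rangle$ by

$$
\int_{x-2\ell_0}^x\big\langle\widehat X_{++}(x)\widehat X_{++}(x')-\widehat X_{+-}(x')\widehat X_{-+}(x)\big\rangle\,dx' .
$$

The off-diagonal elements of this matrix oscillate with wave numbers $\widetilde k_n-\widetilde k_m$. Its diagonal part $\mathsf D$ is constant. The symmetry in Eq. (4.2) gives $\widehat X_{mn}=-\overline{\widehat X_{nm}}$ and $\widehat X_{-m,n}=\overline{\widehat X_{n,-m}}$. By Eq. (4.5),

$$
\mathrm{Re}\,\mathsf D_{nn}=-\frac12\sum_\alpha\Gamma_{n\alpha}+O(\varepsilon^\kappa\lambda^2).\tag{4.7}
$$

Moreover, $\mathrm{Re}\,\mathsf D_{nn}\le0$ up to a negligible term, since the left side of Eq. (4.5) is a power spectrum.

We solve the equation for $\langle\mathsf t\rangle$ by variation of constants. Each oscillating term has amplitude $O(\lambda^2)$, and the derivative of that amplitude is $O(\lambda^3)$. After one integration by parts it contributes $O(\lambda^2+\lambda^3L)$. The initial stretch $x<4\ell_0$ contributes $O(\lambda)$. Hence

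$$
\langle\mathsf t(L)\rangle=e^{\mathsf DL}+O(\lambda+\lambda^3L).\tag{4.8}
$$

## V. ATTENUATION LENGTH ANALYSIS

We now sum Eq. (3.19) over $\alpha=\pm m$. The cross term is odd in $k_\alpha$ and cancels. Equations (3.16), (4.7) and (4.8) then give $|\langle\mathsf t_{mn}\rangle|$ with a total error $O(\varepsilon^\kappa(1+\lambda^2L))$. After decreasing $\kappa$ and restoring $d$, we have proved the following.

**Theorem.** *Assume (i), (ii) and Eq. (2.3). There is an absolute constant $\kappa>0$ such that, for small $\varepsilon$, all $0\le\beta\le\infty$ and all $L\le\varepsilon^{-\kappa}\lambda^{-2}d$,*

$$
\Big|\,|\langle\mathsf t_{mn}\rangle|-\delta_{mn}\,e^{-L/2L_n}\Big|\le C\varepsilon^\kappa ,\tag{5.1}
$$

*where $C$ does not depend on $\beta$, and*

$$
\boxed{\;\frac1{L_n}=\frac1{2k_n}\sum_{m=1}^N\frac1{k_m}\Big\{\Phi_n^2\Phi_m^2\,\mathrm V\big[G_\beta-k^2\psi^2\mathcal A\big]+k_n^2k_m^2\,\phi_n^2(d)\phi_m^2(d)\,d^4\,\mathrm V[G_\infty]\Big\}\;}\tag{5.2}
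$$

*Moreover, $d/L_n\lesssim\lambda^2$.*

All the dependence on the roughness enters through $\langle J\rangle$ and through variances in the Laplace problem. No expansion in the slope has been made.

### A. Intermediate impedance: square-gradient scattering

Fix $a>0$ and let $\beta d\le\varepsilon^{-1+a}$. By Eq. (3.12), $G_\beta$ may be replaced by $\beta\psi^2\mathcal L$. Since $\psi\Phi_n=\phi_n(d)$,

$$
\frac1{L_n}=\frac{\phi_n^2(d)}{2k_n}\sum_{m=1}^N\frac{\phi_m^2(d)}{k_m}\Big\{\mathrm V[\beta\mathcal L-k^2\mathcal A]+k_n^2k_m^2d^4\,\mathrm V[G_\infty]\Big\}+O(\varepsilon^{a/2}\lambda^2).\tag{5.3}
$$

Here $\mathrm V[\mathcal A]$ and $\mathrm V[G_\infty]$ are $O(\varepsilon^3)$, while $S=O(\varepsilon)$. If also $\beta d\ge\varepsilon^{1-a}$, only the arc length survives:

$$
\frac1{L_n}=\frac{\beta^2S}{2}\,\frac{\phi_n^2(d)}{k_n}\sum_{m=1}^N\frac{\phi_m^2(d)}{k_m}+O(\varepsilon^{a/2}\lambda^2),\tag{5.4}
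$$

$$
S=\int\big[\langle J(x)J(0)\rangle-\langle J\rangle^2\big]\,dx .
$$

When $S$ is of order $R_c$, the first term is of order $\lambda^2$ and the relative error vanishes. This establishes Eq. (1.1).

The origin of the effect is simple. A steep piece of wall has more surface per unit axial length, so it acts as a locally larger impedance $\beta J(x)$. At $\beta d\sim1$ and fixed slope, the resulting rate exceeds that of amplitude scattering by a factor of order $(d/R_c)^2$.

### B. Gaussian roughness

Let $\Theta^2=\sigma^2|\mathcal W''(0)|$ be the mean square slope, and put $\mathcal R(x)=\mathcal W''(x)/\mathcal W''(0)$. The cutoff of Sec. II changes $S$ negligibly. Expanding the even function $J$ in Hermite polynomials, we get

$$
S=\sum_{l\ge1}\frac{\langle J\,\mathrm{He}_{2l}(\zeta'/\Theta)\rangle^2}{(2l)!}\int\mathcal R^{2l}\,dx .\tag{5.5}
$$

All terms are nonnegative, and Gaussian integration by parts gives $\langle J\,\mathrm{He}_2\rangle=\Theta^2\langle J^{-3}\rangle$. On the other hand, $S\le\mathrm{Var}(J)\int\mathcal R^2dx$. Since $J$ is a function of $\zeta'^2$ with derivative at most $1/2$, we have $\mathrm{Var}(J)\le\Theta^4/2$. Thus, at every slope,

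$$
\tfrac12\,\sigma^4T(0)\,\langle J^{-3}\rangle^2\le S\le\tfrac12\,\sigma^4T(0).\tag{5.6}
$$

In particular $S$ is of order $R_c$, as required above. For gentle slopes, Eq. (5.4) becomes

$$
\frac1{L_n}\simeq\frac{\beta^2\sigma^4T(0)}{4}\,\frac{\phi_n^2(d)}{k_n}\sum_{m=1}^N\frac{\phi_m^2(d)}{k_m},\tag{5.7}
$$

with a relative correction of order $\Theta^2$. This is the $\sigma^4/R_c^3$ law of Ref. [2], with the same spectrum $T$ and a different coupling to the modes.

For steep slopes we use $0\le J-|\zeta'|\le1$ and the Gaussian covariance of $|\zeta'|$, which give

$$
S\simeq\frac{2\Theta^2}{\pi}\int\left[\mathcal R\arcsin\mathcal R+\sqrt{1-\mathcal R^2}-1\right]dx\qquad(\Theta\gg1).\tag{5.8}
$$

The law $\sigma^4/R_c^3$ thus crosses over to $\sigma^2/R_c$.

When $b\gg k$, Eqs. (2.2) and (5.4) give

$$
\frac1{L_n}\simeq\frac{2S}{\beta^2\langle J\rangle^4}\,\frac{(\pi n/d)^2}{k_nd}\sum_{m=1}^N\frac{(\pi m/d)^2}{k_md}.\tag{5.9}
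$$

At fixed $\beta$ and $R_c$, the prefactor grows as $\Theta^4$ for small $\Theta$ and falls as $\Theta^{-2}$ for large $\Theta$. Steepening the wall eventually weakens the scattering, because the increased mean impedance expels the field from the wall. In these limits $\varepsilon\to0$ is taken first.

### C. Soft and hard walls

For $\beta d\ge1/\varepsilon$ and for $\beta d\le\varepsilon$, the theorem gives $d/L_n\lesssim\varepsilon^3$. At fixed slope the SGS term is of order $\varepsilon$, so neither limit contains it.

For the soft wall this corrects Ref. [2]. At $L=d/\varepsilon^2$, the term $\sigma^4T(0)$ obtained there predicts complete loss of the average wave. Equation (5.1) instead gives $|\langle\mathsf t_{nn}\rangle|\to1$. That term must therefore be cancelled by contributions omitted in Ref. [2].

At the two endpoints, Eq. (5.2) reads

$$
\frac1{L_n}=2d^4\,\mathrm V[G_\infty]\,\frac{(\pi n/d)^2}{k_nd}\sum_{m=1}^N\frac{(\pi m/d)^2}{k_md}\qquad(\beta=\infty),\tag{5.10}
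$$

$$
\frac1{L_n}=\frac2{k_nd^2}\sum_{m=1}^N\frac{k^4\sigma^2W(0)+k_n^2k_m^2\,d^4\,\mathrm V[G_\infty]}{k_m}\qquad(\beta=0).\tag{5.11}
$$

The same number $\mathrm V[G_\infty]$, the variance per unit length of the capacitance between the two walls, governs both.

As a consistency check, to first order in the profile $G_\infty=\ell/d-\mathcal A/d^2$. Then $d^4\mathrm V[G_\infty]=\sigma^2W(0)$, and Eq. (5.10) reduces to the classical small-scale result [1,2].

## VI. CONCLUSION

We have derived the attenuation length for small-scale roughness of arbitrary slope and any real nonnegative impedance. The error bound is uniform in the impedance and holds over distances beyond $\lambda^{-2}d$, the natural scale of the mean free path. Square-gradient scattering is the leading mechanism for $R_c/d\ll\beta d\ll d/R_c$. There it is the scattering by fluctuations of the arc length, and the spectrum $T$ of Ref. [2] is its small-slope limit. For soft and hard walls it is absent.

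The proof keeps $kd$ fixed, assumes correlations of finite range, and excludes the isolated wave numbers of Eq. (2.3). It says nothing about $kR_c\gtrsim1$. For $\beta R_c\gtrsim1$ we have reduced the problem to a static variance and bounded it from above, but we have not evaluated that variance in closed form. Finally, the condition (2.1) must be local on the scale $R_c$. This holds for a locally reacting wall, but not for a potential step whose penetration depth exceeds $R_c$.
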